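\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\LFP}{\mathbf{Pr}_c}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
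\newcommand{\iEnd}{\underline{\operatorname{End}}}
\newcommand{\modu}{\text{-}\mathrm{mod}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Integrating braided categories without monadicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ben-Zvi, Brochier and Jordan which identifies the factorization homology of a punctured surface, with coefficients in a rigid braided tensor category, with the category of modules over an explicit moduli algebra. After one application of excision, we show that the two categories have the same universal property. This comes down to the zigzag identity for a dual object, and needs neither the Barr--Beck theorem nor any description of the morphisms in a tensor product of categories.

The argument treats oriented and framed surfaces together, gives the equivariance under mapping class groups, and does not require the coefficients to be abelian.
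\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we revisit the main theorem of \cite{BBJ}, which computes the factorization homology of a rigid braided tensor category over a punctured surface. For representations of a quantum group, that theorem gives a topological origin to the reflection equation algebra, to quantum differential operators, and to the moduli algebras of \cite{AGS}. We derive it from excision and one elementary lemma about duals.

\subsection{Factorization homology of punctured surfaces}
Let $\cA$ be a braided tensor category in the $(2,1)$-category $\LFP$ of compactly generated linear categories. Factorization homology attaches a category $\int_S\cA$, with a distinguished object $\cO_S$, to each framed surface $S$. If $\cA$ is balanced, an orientation of $S$ suffices. A marked interval in $\partial S$ makes $\int_S\cA$ a right $\cA$-module category, and the \emph{moduli algebra} of $S$ is the internal endomorphism algebra $A_S=\iEnd_\cA(\cO_S)$.

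A compact connected oriented surface with a marked boundary interval is obtained from a disk by attaching $n$ handles, and the order of their $2n$ ends is recorded by a \emph{gluing pattern} $P$. A framing adds an integer $\xi(i)$ for each handle. We write $\Sigma(P)$ and $\Sigma(P,\xi)$ for these surfaces. The same data define algebras $a_{P,\xi}$ and $a_P=a_{P,0}$ in $\cA$, made of $n$ copies of the coend $\int^V V^*\ot V$ with explicit cross relations (Section~\ref{sec:moduli}).

\subsection{Summary of results}
We prove the following.

\begin{theorem}\label{thm:intro}
Let $\cA$ be a rigid braided tensor category in $\LFP$.
\begin{enumerate}
\item For the framed surface $S=\Sigma(P,\xi)$ there is an isomorphism of algebras $A_S\cong a_{P,\xi}$, and there are equivalences of right $\cA$-module categories
\[
\int_S\cA\simeq a_{P,\xi}\modu_\cA\simeq A_S\modu_\cA
\]
which carry $\cO_S$ to the free module of rank one.
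\item If $\cA$ is balanced, the same holds for the oriented surface $S=\Sigma(P)$ and the algebra $a_P$. The equivalence $\int_S\cA\simeq A_S\modu_\cA$ is then equivariant for the mapping class group of $S$ relative to its boundary.
\end{enumerate}
\end{theorem}

For abelian $\cA$ this is \cite[Theorem~5.14]{BBJ}, together with its complements in \cite[Sections~5.3 and~5.4]{BBJ}. Our contribution is the proof, which happens not to use that hypothesis.

\subsection{Detailed overview}
Cutting across the ends of the handles writes $\int_S\cA$ as a relative tensor product $\cA^{\bt n}\bt_{\cA^{\bt 2n}}\cA$. We do not analyze this category from the inside. We only ask what a module functor out of it is, and answer in three steps.
\begin{itemize}
\item Such a functor gives an object $m$, the image of $\cO_S$. Every pairing $X\ot Y\to\un$ between the two ends of a handle then acts on $m$. We call these pairings \emph{caps}.
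\item Conversely, an action of the caps on $m$ determines a unique functor, because any morphism can be bent into a cap (Lemma~\ref{lem:caps}).
\item Caps form a monoidal category, so the colimit of their sources is an algebra $b$, and an action of the caps is a $b$-module structure. Thus $\int_S\cA$ and $b\modu_\cA$ have the same universal property. Finally, $b=a_{P,\xi}$, since each handle contributes a coend and caps in different handles commute.
\end{itemize}

The decomposition of the surface and the closing computation with four-strand braids are those of \cite{BBJ}. We replace what lies between them. In \cite[Sections~3 and~4]{BBJ} this consists of the cocontinuity and linearity of right adjoints, the abelianness of relative tensor products, the Barr--Beck theorem, the dualizability of module categories with a progenerator, monadicity theorems for module categories, relative tensor products and base change, and a quoted coend formula for $\iEnd_{\cA\bt\cA}(\un)$. None of these is used below, and the coend formula becomes a consequence (Remark~\ref{rmk:coend}).

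\begin{remark}[Other approaches]
The monadic method of \cite{BBJ} has been extended to surfaces with principal bundles in \cite{KM}, and to several marked intervals in \cite{JR}. For ribbon categories there is a second route, which first identifies factorization homology with a skein category \cite{Co,BH,KKMP} and then studies internal skein algebras \cite{GJS}. In particular, \cite{KKMP} computes the morphisms in a relative tensor product as coends. For premodular categories, the skein category of a punctured surface is described by objects with several half-braidings in \cite{KT,Gu}, a picture close in spirit to our actions of caps. We need no skein theory, ribbon structure or semisimplicity.
\end{remark}

\begin{remark}[Sources of the method]
Bending a strand to turn a natural family of morphisms into an action is how half-braidings are identified with modules over a monad by Day--Street \cite{DS} and Brugui\`eres--Virelizier \cite{BV}. Lemma~\ref{lem:caps} is a version of that idea for an essentially surjective monoidal functor. Lemma~\ref{lem:EW} is the well-known Eilenberg--Watts theorem for module categories; for this and its relation to relative tensor products, see \cite[Section~4.8.4]{Lu} and \cite{DSS,KZ,FSS,SZ}. The algebra structure on the coend is due to Lyubashenko and Majid \cite{Ly,Ma}.
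\end{remark}

\section{Categorical settings}\label{sec:settings}

We fix our conventions, which are those of \cite{BBJ}, and list the general facts that we use.

\subsection{Tensor categories and module categories}
We work over a field. The objects of $\LFP$ are compactly generated presentable linear categories. Its morphisms are the linear functors preserving colimits and compact objects, and its $2$-morphisms are natural isomorphisms. We write $\cE_c$ for the compact objects of $\cE$, and $\bt$ for the Deligne--Kelly tensor product. Tensor categories, module categories and functors between them are taken in $\LFP$, except in Section~\ref{sec:caps}. We write $\Fun_\cB$ for the groupoid of right $\cB$-module functors, and we suppress associativity and unit constraints.

A tensor category $\cA$ is \emph{rigid} if its compact objects have left and right duals. The unit is compact, so these duals are compact, and $\cA_c$ is an essentially small rigid monoidal category. We write $\ev_V:V^*\ot V\to\un$ for evaluation, and identify $(V\ot W)^*$ with $W^*\ot V^*$.

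For an object $m$ of a right $\cB$-module category, $\iEnd_\cB(m)\in\cB$ represents the functor $X\mapsto\Hom(m\ot X,m)$. Its product is the one for which $m\ot\iEnd_\cB(m)\to m$ is a right action.

We use three standard facts.
\begin{enumerate}
\item[(F1)] Morphisms $\cE_1\bt\cdots\bt\cE_r\to\cE$ in $\LFP$, with their natural isomorphisms, are equivalent by restriction to functors $(\cE_1)_c\times\cdots\times(\cE_r)_c\to\cE_c$ which are linear and right exact in each variable. This is the defining property of $\bt$.
\item[(F2)] Extension of scalars along a tensor functor $\cD\to\cB$ is left adjoint to restriction \cite[Section~4.6.2]{Lu}. That is, composition with $m\mapsto m\bt\un$ is an equivalence
\[
\Fun_\cB(\cM\bt_\cD\cB,\cE)\simeq\Fun_\cD(\cM,\cE).
\]
Its inverse sends $G$ to the functor $m\bt X\mapsto G(m)\ot X$.
\item[(F3)] For an algebra $b$ in $\cB$, the category $b\modu_\cB$ of left $b$-modules is a right $\cB$-module category in $\LFP$. Its compact objects are generated under finite colimits and retracts by the modules $b\ot X$ with $X\in\cB_c$. Indeed, the forgetful functor creates colimits and reflects isomorphisms, so these modules are compact and form a strong generator; see \cite[Chapter~1]{AR}.
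\end{enumerate}

\subsection{Factorization homology}
A braided tensor category $\cA$, with braiding $\sigma$, is an $E_2$-algebra in $\LFP$. Its factorization homology $S\mapsto\int_S\cA$ is a symmetric monoidal functor on framed surfaces and their embeddings, with value $\cA$ on a disk. If $\cA$ is balanced, it is defined on oriented surfaces. A surface with boundary has the same value as its interior, and $\emptyset\hookrightarrow S$ defines the compact object $\cO_S$. The one theorem we need about this construction is excision.

\begin{theorem}[{\cite[Lemma~3.18]{AF}, \cite{AFT}}]\label{thm:excision}
If $S=S_-\cup_{Y\times\mathbb R}S_+$ is a collar gluing of framed (or oriented) surfaces, then the functor induced by the inclusions,
\[
\int_{S_-}\cA\underset{\int_{Y\times\mathbb R}\cA}{\bt}\int_{S_+}\cA\longrightarrow\int_S\cA,
\]
is an equivalence.
\end{theorem}

Being induced by embeddings, this functor preserves distinguished objects. It also commutes with the action of $\cA$ at a boundary interval away from the cut.

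We draw the tensor product of $\cA$ horizontally. Stacking $r$ horizontal strips inside one strip commutes with this product, and so gives a tensor functor
\[
T_r:\cA^{\bt r}\to\cA,\qquad x=(x_1,\dots,x_r)\mapsto x_1\ot\cdots\ot x_r .
\]
Its tensor structure comes from sliding disks along their strips, and is the shuffle braid
\begin{equation}\label{eq:J}
J_{x,y}:x_1\ot\cdots\ot x_r\ot y_1\ot\cdots\ot y_r\longrightarrow x_1\ot y_1\ot\cdots\ot x_r\ot y_r .
\end{equation}
Here $y_s$ moves to the left past each $x_{s'}$ with $s'>s$, always on the same side. We number the strips so that this crossing is $\sigma_{x_{s'},y_s}$.

\section{Reconstruction of module categories from caps}

\subsection{Caps}\label{sec:caps}
In this subsection all categories and functors are ordinary ones, with no conditions of linearity or exactness.

\begin{definition}
Let $p:\cD\to\cC$ be a monoidal functor, with structure isomorphisms $\varphi:p(x)\ot p(x')\to p(x\ot x')$. A \emph{cap} is a pair $(x,e)$ with $x\in\cD$ and $e:p(x)\to\un$. A morphism $(x,e)\to(x',e')$ is a morphism $g:x\to x'$ such that $e=e'\circ p(g)$. Caps form a monoidal category $\cK(p)$, with unit $(\un,\id)$ and product
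\[
(x,e)\ot(x',e')=(x\ot x',\,e\cdot e'),\qquad e\cdot e'=(e\ot e')\circ\varphi^{-1}.
\]
An \emph{action of the caps} on an object $m$ of a right $\cD$-module category is a family of morphisms $\rho_e:m\ot x\to m$, one for each cap $(x,e)$, such that
\begin{equation}\label{eq:action}
\rho_{e\circ p(g)}=\rho_e\circ(\id_m\ot g),\qquad
\rho_{e\cdot e'}=\rho_{e'}\circ(\rho_e\ot\id),\qquad
\rho_{\id}=\id_m .
\end{equation}
\end{definition}

We regard $\cC$ as a right $\cD$-module category through $p$. A module functor $G$ out of $\cC$ gives an action of the caps on $m=G(\un)$, namely
\[
\rho_e:m\ot x\cong G(p(x))\xrightarrow{G(e)}m .
\]

\begin{lemma}\label{lem:caps}
Suppose that $\cD$ is rigid and $p$ is essentially surjective, and let $\cM$ be a right $\cD$-module category. Then $G\mapsto(m,\rho)$ is an equivalence between $\cD$-module functors $\cC\to\cM$ and objects of $\cM$ with an action of the caps.
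\end{lemma}

\begin{proof}
Replace $\cC$ by the equivalent monoidal category which has the objects of $\cD$ and the morphism sets $\Hom_\cC(p(x),p(y))$. Then $p$ is strict and is the identity on objects, and $e\cdot e'=e'\circ(e\ot\id)$. Any module functor is isomorphic, by its own structure maps, to one with $G(x)=m\ot x$ and trivial structure maps. Such a functor is a rule assigning to each $f:x\to y$ in $\cC$ a morphism $G(f):m\ot x\to m\ot y$, subject to
\begin{equation}\label{eq:functor}
G(p(g))=\id_m\ot g,\qquad G(f'\circ f)=G(f')\circ G(f),\qquad G(f\ot\id_w)=G(f)\ot\id_w .
\end{equation}

For $y\in\cD$ choose a dual $y^\vee$, with $\epsilon:y\ot y^\vee\to\un$ and $\eta:\un\to y^\vee\ot y$. We bend $f:x\to y$ into the cap $\hat f=p(\epsilon)\circ(f\ot\id_{y^\vee})$. The zigzag identity gives
\begin{equation}\label{eq:zigzag}
f=(\hat f\ot\id_y)\circ p(\id_x\ot\eta),
\end{equation}
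so that \eqref{eq:functor} forces
\begin{equation}\label{eq:G}
G(f)=(\rho_{\hat f}\ot\id_y)\circ(\id_{m\ot x}\ot\eta).
\end{equation}
A transformation of module functors has components $h\ot\id_x$ for some $h:m\to m'$. By \eqref{eq:G}, these components are natural exactly when $h$ commutes with the caps. This proves full faithfulness.

Now let $\rho$ be any action on $m$, and define $G(f)$ by \eqref{eq:G}. We claim that $G(f)$ is the unique morphism $u:m\ot x\to m\ot y$ such that
\begin{equation}\label{eq:test}
\rho_e\circ(u\ot\id_z)=\rho_{e\circ(f\ot\id_z)}\qquad\text{for all $z$ and all caps $e:y\ot z\to\un$.}
\end{equation}
It has this property, since \eqref{eq:action} and \eqref{eq:zigzag} give
\[
\rho_e\circ(G(f)\ot\id_z)
=\rho_{\hat f\cdot e}\circ(\id_{m\ot x}\ot\eta\ot\id_z)
=\rho_{(\hat f\cdot e)\circ p(\id_x\ot\eta\ot\id_z)}
=\rho_{e\circ(f\ot\id_z)} .
\]
For uniqueness, take $z=y^\vee$ and $e=p(\epsilon)$. Then $\rho_e=\id_m\ot\epsilon$, and by the zigzag identity $(\id_m\ot\epsilon)\circ(u\ot\id_{y^\vee})$ determines $u$.

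The three equations \eqref{eq:functor} follow from the claim. The morphism $\id_m\ot g$ satisfies \eqref{eq:test} for $p(g)$, by \eqref{eq:action}. The morphism $G(f')\circ G(f)$ satisfies it for $f'\circ f$, by two applications of \eqref{eq:test}. The morphism $G(f)\ot\id_w$ satisfies it for $f\ot\id_w$, on replacing $z$ by $w\ot z$. Finally, taking $y=z=\un$ and $e=\id$ shows that $G(f)=\rho_f$ when $f$ is a cap.
\end{proof}

\subsection{Modules over an algebra}
Let $b$ be an algebra in a tensor category $\cB$, and let $\cE$ be a right $\cB$-module category. We write $\mathrm{Mod}_b(\cE)$ for the groupoid of compact objects $m\in\cE$ equipped with a right action $m\ot b\to m$.

\begin{lemma}[Eilenberg--Watts]\label{lem:EW}
Evaluation at $b$ is an equivalence
\[
\Fun_\cB(b\modu_\cB,\cE)\simeq\mathrm{Mod}_b(\cE).
\]
\end{lemma}

\begin{proof}
For a module functor $\Phi$, the action is $\Phi(b)\ot b\cong\Phi(b\ot b)\to\Phi(b)$. Conversely, $m\in\mathrm{Mod}_b(\cE)$ defines a cocontinuous module functor
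\[
M\longmapsto m\ot_bM=\operatorname{coeq}(m\ot b\ot M\rightrightarrows m\ot M).
\]
It sends $b\ot X$ to $m\ot X$. Hence it preserves compact objects by (F3), and its value at $b$ is the module $m$. Applying any $\Phi$ to the coequalizer $b\ot b\ot M\rightrightarrows b\ot M\to M$ gives an isomorphism of module functors $\Phi(b)\ot_b(-)\cong\Phi$.
\end{proof}

\subsection{Base change}
Let $\cA$ be a rigid tensor category, and consider tensor functors
\[
\cA^{\bt n}\xleftarrow{\ p\ }\cA^{\bt r}\xrightarrow{\ t\ }\cB .
\]
We assume that $p$ is induced by a monoidal functor of cartesian powers, again written $p:\cA_c^r\to\cA_c^n$. We also assume that $p\circ s\cong\id$, where $s:\cA_c^n\to\cA_c^r$ places its arguments in $n$ distinct coordinates and $\un$ in the others. Put
\[
b=\colim_{(x,e)\in\cK(p)}t(x)\in\cB,
\]
with canonical maps $c_e:t(x)\to b$. Since $\ot$ preserves colimits in each variable, $b\ot b$ is the colimit of the objects $t(x)\ot t(x')$ over $\cK(p)\times\cK(p)$. As $\cK(p)$ and $t$ are monoidal, $b$ is an algebra, with unit $c_{\id}$ and with product $\mu$ given by
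\begin{equation}\label{eq:product}
\mu\circ(c_e\ot c_{e'})=c_{e\cdot e'}\circ J_{x,x'},
\end{equation}
where $J$ denotes the tensor structure of $t$.

\begin{theorem}\label{thm:basechange}
There is an equivalence of right $\cB$-module categories
\[
\cA^{\bt n}\underset{\cA^{\bt r}}{\bt}\cB\simeq b\modu_\cB
\]
which sends $\un\bt\un$ to $b$. Moreover $\iEnd_\cB(\un\bt\un)\cong b$ as algebras.
\end{theorem}

\begin{proof}
For every right $\cB$-module category $\cE$ we have equivalences of groupoids
\begin{align*}
\Fun_\cB(\cA^{\bt n}\bt_{\cA^{\bt r}}\cB,\cE)
&\simeq\Fun_{\cA^{\bt r}}(\cA^{\bt n},\cE)\\
&\simeq\{\text{$\cA_c^r$-module functors $G:\cA_c^n\to\cE_c$}\}\\
&\simeq\{\text{objects $m\in\cE_c$ with an action of the caps}\}\\
&\simeq\mathrm{Mod}_b(\cE)\\
&\simeq\Fun_\cB(b\modu_\cB,\cE).
\end{align*}
The first is (F2). The second is (F1): every such $G$ is linear and right exact in each variable, because $G(V)\cong G(p(s(V)))\cong G(\un)\ot t(s(V))$ naturally in $V$. The third is Lemma~\ref{lem:caps}. For the fourth, the first equation of \eqref{eq:action} says that the maps $\rho_e:m\ot t(x)\to m$ assemble into a map $m\ot b\to m$. The other two equations say that this map is associative and unital. The fifth is Lemma~\ref{lem:EW}.

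Each step is natural in $\cE$, so the Yoneda lemma gives the asserted equivalence. The object $m$ is the value of a functor at $\un\bt\un$ in the first line and at $b$ in the last, so these two objects correspond. Finally, $\Hom_b(b\ot X,b)\cong\Hom(X,b)$, so the internal endomorphism algebra of the module $b$ is $b$, acting by right multiplication.
\end{proof}

\section{Factorization homology of punctured surfaces}

From now on $\cA$ is a rigid braided tensor category in $\LFP$.

\subsection{Moduli algebras}\label{sec:moduli}
We recall the surfaces and algebras of \cite[Sections~5.2 and~5.3]{BBJ}.

\begin{definition}
A \emph{gluing pattern} $P$ divides the \emph{slots} $1,\dots,2n$ into numbered pairs $P(i)<P(i')$, for $i=1,\dots,n$. A \emph{coiling} $\xi$ is a choice of integers $\xi(1),\dots,\xi(n)$.
\end{definition}

Take a rectangle with the $2n$ slots on its left side and the marked interval on its right side. For each $i$ take another rectangle $H_i$, the $i$th handle. Join the right side of $H_i$ to the slots $P(i)$ and $P(i')$ by two bands, in order, letting bands of different handles pass over each other. The result is the oriented surface $\Sigma(P)$, immersed in the plane. To obtain $\Sigma(P,\xi)$, insert $\xi(i)$ signed coils in the band ending at $P(i')$, and pull back the framing of the plane.

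\begin{definition}
Let $\fF=\int^{V\in\cA_c}V^*\ot V$. Thus $\fF$ receives the universal family of maps $\iota_V:V^*\ot V\to\fF$ which is \emph{dinatural}:
\[
\iota_W\circ(\id\ot g)=\iota_V\circ(g^*\ot\id)\qquad\text{for all $g:V\to W$.}
\]
Write $\delta_{V,W}=\sigma_{W,V}\circ\sigma_{V,W}$. For $k\in\mathbb Z$, let $\fF^{(k)}$ be $\fF$ with the unit $\iota_\un$ and the product
\begin{equation}\label{eq:F}
\mu\circ(\iota_V\ot\iota_W)=\iota_{V\ot W}\circ(\id_{W^*\ot V^*}\ot\delta_{V,W}^{-k})\circ(\sigma_{V^*\ot V,W^*}\ot\id_W).
\end{equation}
For $k=0$ this is the reflection equation algebra.
\end{definition}

Let $\sigma_1,\sigma_2,\sigma_3$ be the braidings of adjacent factors in a fourfold tensor product, and put
\[
U=\sigma_2\sigma_1\sigma_3\sigma_2,\qquad
L=\sigma_2^{-1}\sigma_1\sigma_3\sigma_2,\qquad
N=\sigma_2^{-1}\sigma_3^{-1}\sigma_1\sigma_2,
\]
composing from right to left. Each is a map $W^*\ot W\ot V^*\ot V\to V^*\ot V\ot W^*\ot W$ which is natural in its four strands, and so induces an automorphism of $\fF\ot\fF$.

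\begin{definition}\label{def:aP}
Put $\fF_i=\fF^{(\xi(i))}$. When $P(i)<P(j)$, define $C_{ij}:\fF_j\ot\fF_i\to\fF_i\ot\fF_j$ by
\[
C_{ij}=\begin{cases}
U&\text{if $P(i)<P(i')<P(j)<P(j')$ (unlinked),}\\
L&\text{if $P(i)<P(j)<P(i')<P(j')$ (linked),}\\
N&\text{if $P(i)<P(j)<P(j')<P(i')$ (nested),}
\end{cases}
\]
and put $C_{ji}=C_{ij}^{-1}$. Let $a_{P,\xi}=\fF_1\ot\cdots\ot\fF_n$, with the following product. In $a_{P,\xi}\ot a_{P,\xi}$, for $i=1,\dots,n$ in turn, use the maps $C_{ij}$ with $j>i$ to move the second copy of $\fF_i$ leftwards until it meets the first copy. Then multiply in each $\fF_i$. We write $a_P=a_{P,0}$.
\end{definition}

We need not assume that these products are associative, as this will follow from the proof.

\begin{remark}
With the reading that gives $U$ and $L$ above, the nested diagram of \cite[Definition~5.8]{BBJ} has the outer handle as its left input, and is our $N^{-1}$. Which of $N^{\pm1}$ belongs to which nesting is fixed by the rule $C_{12}=J_{12}^{-1}J_{21}$ in the proof of \cite[Theorem~5.14]{BBJ}. We follow that rule.
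\end{remark}

\subsection{The main theorem}
We now prove Theorem~\ref{thm:intro}, leaving equivariance to Section~\ref{sec:mcg}.

\begin{theorem}\label{thm:main}
Let $S=\Sigma(P,\xi)$, or let $\cA$ be balanced, $S=\Sigma(P)$ and $\xi=0$. Then there is an equivalence of right $\cA$-module categories $\int_S\cA\simeq a_{P,\xi}\modu_\cA$ sending $\cO_S$ to $a_{P,\xi}$, and an isomorphism of algebras $A_S\cong a_{P,\xi}$.
\end{theorem}

\begin{proof}
\emph{Excision.} Cut $S$ across its $2n$ bands. The bands contribute $\cA^{\bt2n}$. The large rectangle contributes $\cA$, on which the bands act from the left through $T_{2n}$, and the marked interval acts by right multiplication. An uncoiled handle contributes $\cA$, on which its two bands act from the right through $T_2$. Carrying two adjacent disks around a coil turns them once about each other, which is the double braiding. Thus, for a handle with $k$ coils, the bands act through the functor $p_k(X,V)=X\ot V$ with tensor structure
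\[
\varphi=(\id_{X\ot Y}\ot\delta_{V,W}^{k})\circ J:X\ot V\ot Y\ot W\longrightarrow X\ot Y\ot V\ot W .
\]
(This fixes the sense in which coils are counted.) Theorem~\ref{thm:excision} gives an equivalence of right $\cA$-module categories
\[
\int_S\cA\simeq\cA^{\bt n}\underset{\cA^{\bt 2n}}{\bt}\cA,\qquad\cO_S\mapsto\un\bt\un,
\]
where the tensor product is taken along $t=T_{2n}$ and
\[
p(x_1,\dots,x_{2n})=\bigl(p_{\xi(i)}(x_{P(i)},x_{P(i')})\bigr)_{1\le i\le n}.
\]
A section $s$ of $p$ places the $i$th argument in the slot $P(i')$. By Theorem~\ref{thm:basechange}, it remains to identify the algebra $b$ with $a_{P,\xi}$.

\smallskip
\emph{One handle.} Suppose that $n=1$ and $\xi(1)=k$. A cap is a pairing $e:X\ot V\to\un$, and it equals $\ev_V\circ(\tilde e\ot\id)$ for a unique $\tilde e:X\to V^*$. A cocone $(c_e)$ is therefore determined by its components $c_V$ at the caps $\ev_V$, through
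\begin{equation}\label{eq:cocone}
c_e=c_V\circ(\tilde e\ot\id).
\end{equation}
The family $(c_V)$ is dinatural, because $\ev_W\circ(\id\ot g)=\ev_V\circ(g^*\ot\id)$ for $g:V\to W$. Conversely, \eqref{eq:cocone} turns any dinatural family into a cocone, because $e=e'\circ(f\ot g)$ implies $\tilde e=g^*\circ\tilde e'\circ f$. Hence $b=\fF$ as an object, with $c_V=\iota_V$.

By naturality of the braiding and the hexagon axiom,
\[
\ev_V\ot\ev_W=\ev_{V\ot W}\circ(\sigma_{V^*\ot V,W^*}\ot\id_W)=\ev_{V\ot W}\circ(\sigma_{V^*,W^*}\ot\id_{V\ot W})\circ J .
\]
Composing with $\varphi^{-1}$, we get $\ev_V\cdot\ev_W=\ev_{V\ot W}\circ(\sigma_{V^*,W^*}\ot\delta_{V,W}^{-k})$. So \eqref{eq:product} reads
\[
\mu\circ(\iota_V\ot\iota_W)=\iota_{V\ot W}\circ(\sigma_{V^*,W^*}\ot\delta_{V,W}^{-k})\circ J,
\]
which is \eqref{eq:F}. Thus $b=\fF^{(k)}$.

\smallskip
\emph{Several handles.} In general $\cK(p)=\cK_1\times\cdots\times\cK_n$ as a monoidal category, where $\cK_i=\cK(p_{\xi(i)})$ consists of the caps which are trivial outside the $i$th handle. On the two slots of that handle the tensor functor $T_{2n}$ restricts to $T_2$. By the previous step, the inclusion of $\cK_i$ thus induces an algebra map $u_i:\fF_i\to b$.

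Let $(x^i,e_i)\in\cK_i$. The product $e_1\cdots e_n$ is the tuple $(e_1,\dots,e_n)$. By \eqref{eq:product}, the ordered product
\[
u_1\cdots u_n:\fF_1\ot\cdots\ot\fF_n\longrightarrow b
\]
is therefore the colimit over $\cK_1\times\cdots\times\cK_n$ of the isomorphisms
\[
t(x^1)\ot\cdots\ot t(x^n)\cong t(x^1\ot\cdots\ot x^n),
\]
and so is an isomorphism. For $i\ne j$ we have $e_i\cdot e_j=e_j\cdot e_i$, and \eqref{eq:product} gives
\[
\mu\circ(c_{e_j}\ot c_{e_i})=\mu\circ(c_{e_i}\ot c_{e_j})\circ J_{x^i,x^j}^{-1}\circ J_{x^j,x^i}.
\]
Suppose that $P(i)<P(j)$, and renumber the four slots involved as $1<2<3<4$. The shuffle braids \eqref{eq:J} sort the four strands by slot, using positive crossings:
\[
\begin{array}{l|c|c|c|c}
&\text{slots of $H_i$}&\text{slots of $H_j$}&J_{x^i,x^j}&J_{x^j,x^i}\\ \hline
\text{unlinked}&1,2&3,4&\id&\sigma_2\sigma_1\sigma_3\sigma_2\\
\text{linked}&1,3&2,4&\sigma_2&\sigma_1\sigma_3\sigma_2\\
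\text{nested}&1,4&2,3&\sigma_3\sigma_2&\sigma_1\sigma_2
\end{array}
\]
Thus $J_{x^i,x^j}^{-1}\circ J_{x^j,x^i}$ is $U$, $L$ or $N$ respectively, and exchanging $i$ and $j$ inverts it. We conclude that
\[
\mu\circ(u_j\ot u_i)=\mu\circ(u_i\ot u_j)\circ C_{ij}\qquad\text{for all $i\neq j$.}
\]
Since $b$ is associative and each $u_i$ is an algebra map, the isomorphism $u_1\cdots u_n$ carries the product of Definition~\ref{def:aP} to the product of $b$.
\end{proof}

\begin{remark}\label{rmk:coend}
In \cite[Section~4.3]{BBJ} the one-handle algebra is introduced as the image under $T_2$ of $\iEnd_{\cA\bt\cA}(\un)$, with $\cA\bt\cA$ acting on $\cA$ through $p_k$. This is our $\fF^{(k)}$. Indeed, Theorem~\ref{thm:basechange} with $p=p_k$ and $t=\id$ identifies $\iEnd_{\cA\bt\cA}(\un)$ with the colimit of $X\bt V$ over $\cK(p_k)$. The cocontinuous tensor functor $T_2$ carries this algebra to the one computed above.
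\end{remark}

\subsection{Mapping class group actions}\label{sec:mcg}
Let $\cA$ be balanced and $S=\Sigma(P)$. By Lemma~\ref{lem:EW}, the equivalence we have constructed is
\[
A_S\modu_\cA\longrightarrow\int_S\cA,\qquad M\longmapsto\cO_S\ot_{A_S}M .
\]
In particular it does not depend on the handle decomposition. Let $\mathrm{Diff}(S,\partial)$ be the group of diffeomorphisms fixing a collar of the boundary pointwise, and let $\Gamma=\pi_0\mathrm{Diff}(S,\partial)$.

\begin{proposition}
The group $\Gamma$ acts on $A_S$ by algebra automorphisms, and the above equivalence intertwines the resulting action on $A_S\modu_\cA$ with the action of diffeomorphisms on $\int_S\cA$.
\end{proposition}

\begin{proof}
Call an $\cA$-module endofunctor $\Phi$ of $\int_S\cA$ \emph{pointed} if it comes with an isomorphism $\Phi(\cO_S)\cong\cO_S$. By functoriality, $\mathrm{Diff}(S,\partial)$ acts through pointed module functors. By Theorem~\ref{thm:main} and Lemma~\ref{lem:EW}, the groupoid of these functors is equivalent to the set of right $A_S$-actions on $\cO_S$, which is the set of algebra maps $\alpha:A_S\to\iEnd_\cA(\cO_S)=A_S$. On $A_S\modu_\cA$, the functor corresponding to $\alpha$ is extension of scalars along $\alpha$, so this correspondence respects composition. The action of $\mathrm{Diff}(S,\partial)$, with all its coherence data, is therefore given by a homomorphism from $\Gamma$ to the discrete group $\operatorname{Aut}(A_S)$.
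\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\begin{thebibliography}{KKMP}

\bibitem[AR]{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem[AGS]{AGS} A.~Alekseev, H.~Grosse and V.~Schomerus, \emph{Combinatorial quantization of the Hamiltonian Chern--Simons theory I}, Comm. Math. Phys. 172 (1995), 317--358.

\bibitem[AF]{AF} D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J. Topol. 8 (2015), 1045--1084.

\bibitem[AFT]{AFT} D.~Ayala, J.~Francis and H.~L.~Tanaka, \emph{Factorization homology of stratified spaces}, Selecta Math. 23 (2017), 293--362.

\bibitem[BBJ]{BBJ} D.~Ben-Zvi, A.~Brochier and D.~Jordan, \emph{Integrating quantum groups over surfaces}, J. Topol. 11 (2018), 874--917. Numbering refers to arXiv:1501.04652.

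\bibitem[BH]{BH} J.~Brown and B.~Ha\"ioun, \emph{Skein categories in non-semisimple settings}, arXiv:2406.08956.

\bibitem[BV]{BV} A.~Brugui\`eres and A.~Virelizier, \emph{Quantum double of Hopf monads and categorical centers}, Trans. Amer. Math. Soc. 364 (2012), 1225--1279.

\bibitem[Co]{Co} J.~Cooke, \emph{Excision of skein categories and factorisation homology}, arXiv:1910.02630.

\bibitem[DS]{DS} B.~Day and R.~Street, \emph{Centres of monoidal categories of functors}, Contemp. Math. 431 (2007), 187--202.

\bibitem[DSS]{DSS} C.~Douglas, C.~Schommer-Pries and N.~Snyder, \emph{The balanced tensor product of module categories}, arXiv:1406.4204.

\bibitem[FSS]{FSS} J.~Fuchs, G.~Schaumann and C.~Schweigert, \emph{Module Eilenberg--Watts calculus}, arXiv:2003.12514.

\bibitem[GJS]{GJS} S.~Gunningham, D.~Jordan and P.~Safronov, \emph{The finiteness conjecture for skein modules}, arXiv:1908.05233.

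\bibitem[Gu]{Gu} J.-C.~Guu, \emph{Categorical center of higher genera and 4D factorization homology}, arXiv:2107.05914.

\bibitem[JR]{JR} D.~Jordan and I.~Romaidis, \emph{Finiteness and holonomicity of skein modules}, arXiv:2509.22313.

\bibitem[KKMP]{KKMP} E.~Karlsson, C.~Keller, L.~M\"uller and J.~Pulmann, \emph{Deformation quantization via categorical factorization homology}, arXiv:2410.12516.

\bibitem[KM]{KM} C.~Keller and L.~M\"uller, \emph{Finite symmetries of quantum character stacks}, arXiv:2107.12348.

\bibitem[KT]{KT} A.~Kirillov Jr. and Y.~H.~Tham, \emph{Factorization homology and 4D TQFT}, arXiv:2002.08571.

\bibitem[KZ]{KZ} L.~Kong and H.~Zheng, \emph{The center functor is fully faithful}, arXiv:1507.00503.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ly]{Ly} V.~Lyubashenko, \emph{Modular transformations for tensor categories}, J. Pure Appl. Algebra 98 (1995), 279--327.

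\bibitem[Ma]{Ma} S.~Majid, \emph{Foundations of quantum group theory}, Cambridge University Press, 1995.

\bibitem[SZ]{SZ} M.~Stroi\'nski and T.~Zorman, \emph{Reconstruction of module categories in the infinite and non-rigid settings}, arXiv:2409.00793.

\end{thebibliography}

\end{document}
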